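\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}

\title[Gradient estimates and volume growth]{Uniform gradient estimates for the heat semigroup and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J65, 58J35, 53C21, 53C17}
\keywords{Gradient estimate, heat kernel, entropy, volume growth, Heisenberg group}

\begin{document}

\begin{abstract}
For complete Riemannian $n$-manifolds satisfying $|\nabla P_tf|^2\le K^2P_t|\nabla f|^2$ at all times, we determine which parts of the Bishop--Gromov theorem survive when $K>1$. If the Ricci curvature has any lower bound, then the volume growth is polynomial of degree at most $nK^2$. Volume doubling can nevertheless fail, even on surfaces of bounded geometry with $K$ arbitrarily close to $1$. Without a lower curvature bound, the estimate is compatible with exponential growth and with a spectral gap.
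\end{abstract}

\maketitle

\section{Introduction}
Gradient estimates for the heat semigroup have served as a substitute for curvature bounds since the work of D.~Bakry and M.~\'Emery \cite{BE}. Let $M$ be a complete Riemannian manifold of dimension $n$ with heat semigroup $P_t=\e^{t\Delta}$. For $1\le p<\infty$ and $K\geq 1$, consider the inequality
\begin{equation}\tag{$G_p$}
|\nabla P_tf|\le K\,(P_t|\nabla f|^p)^{1/p},\qquad f\in C_0^\infty(M),\ t>0 .
\end{equation}
It becomes weaker as $p$ increases. For $K=1$, each of these inequalities is equivalent to $\Ric\ge0$, see e.g.\ \cite{vRS}. In that case the Bishop--Gromov theorem shows that the volume $V(x,r)$ of the ball $B(x,r)$ is at most $Cr^n$, and that the measure is doubling, i.e.\ $V(x,2r)\le CV(x,r)$.

Constants $K>1$ occur naturally. On the Heisenberg group, the estimate was proved for the horizontal gradient by B.~K.~Driver and T.~Melcher \cite{DM} for $p>1$ and by H.-Q.~Li \cite{Li} for $p=1$, and there the constant cannot be $1$. K.~Kuwada \cite{Kuw} showed that $(G_p)$ is dual to a Lipschitz estimate for the heat flow in a Wasserstein distance. A version of $(G_2)$ was introduced by T.~Coulhon and X.~T.~Duong \cite{CD} in their study of the Riesz transform, see also \cite{ACDH}. There volume doubling is imposed as a separate hypothesis. Recently, P.~Chen, X.~T.~Duong, J.~Li and L.~Yan \cite{CDLY} studied $(G_2)$ on arbitrary complete manifolds, and gave an obstruction to its validity at large times.

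We address the question of what $(G_p)$ with $K>1$ says about the volume of balls. Differentiating at $t=0$ now gives no information, so comparison geometry is not available. Our main result, Theorem~\ref{th:main}, states that $(G_2)$ together with an arbitrary lower Ricci bound implies $V(x,r)\le Cr^{nK^2}$ for $r\geq1$. The curvature bound does not enter the exponent, which tends to that of Bishop as $K\to1$. For every finite $p$, we obtain subexponential growth.

Two examples show that neither the conclusion nor the hypothesis can be essentially improved. In Theorem~\ref{th:surface} we construct surfaces of bounded geometry which satisfy $(G_1)$ with $K$ arbitrarily close to $1$ and are not doubling. Hence Bishop's growth exponent is stable under a perturbation of the constant in $(G_2)$, while the doubling property is not. In Theorem~\ref{th:gap} we construct a four-manifold which satisfies $(G_2)$ and has exponential growth and a spectral gap. Its cross sections approach a sub-Riemannian manifold, which lets their volume grow without spoiling the gradient estimate. We do not settle whether polynomial growth holds for $2<p<\infty$.

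The upper bounds rest on an estimate for the Fisher information of the heat kernel with respect to its \emph{starting} point. This idea appears in R.~Bamler's study of the Nash entropy along the Ricci flow \cite{Bam}. On Carnot groups, a related trace argument was used by F.~Baudoin and M.~Bonnefont \cite{BB} to compare the reverse Poincar\'e constant with the homogeneous dimension. Entropy has also been used to restrict the geometry of non-negatively curved graphs of bounded degree \cite{Sal,HM}, a setting which corresponds to $K=1$.

The paper is organized in the following way. In Section~\ref{sec:diff} we bound the Fisher information, and integrate this bound along Brownian paths to control the entropy. Section~\ref{sec:volume} contains the main result and its proof. In Section~\ref{sec:examples} we present the two examples and list what remains open.

\section{Diffusions and derivatives of the heat kernel}\label{sec:diff}
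In this section and the next, we assume that $\Ric\ge-\kappa$ for some $\kappa\ge0$.

\subsection{Brownian motion and notation}
All manifolds are complete, connected and without boundary. We write $\mu$ for the volume measure, $p_t(x,y)$ for the heat kernel and $X_t$ for the diffusion with generator $\Delta$. By Laplacian comparison, $X_t$ has infinite lifetime and
\begin{equation}\label{radial}
\E_x[d(x,X_1)]\le C(n,\kappa),
\end{equation}
see \cite{Hsu}. Let $\sqrt2B_t$ be the anti-development of $X_t$. Let $Q_t$ solve $\dot Q_t=-\Ric_tQ_t$ with $Q_0=\mathrm{id}$, where $\Ric_t$ is the Ricci operator transported back to $T_xM$. For bounded measurable $f$ and $0<\tau\le t$, Bismut's formula \cite{Bis,EL,Tha} reads
$$\langle\nabla P_tf(x),v\rangle=\frac1{\sqrt2\,\tau}\,\E_x\Big[f(X_t)\int_0^\tau\langle Q_sv,dB_s\rangle\Big].$$
Since $\|Q_s\|\le\e^{\kappa s}$, the choice $\tau=t\wedge1$ gives
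\begin{equation}\label{bismut}
|\nabla P_tf|\le C(m,\kappa)\,(t\wedge1)^{-1/2}\,(P_t|f|^{m'})^{1/m'},
\end{equation}
where $1<m<\infty$ and $m'=m/(m-1)$.

Inequality $(G_p)$ extends to every bounded smooth $f$ with bounded gradient. Indeed, let $\chi_j$ be compactly supported cut-off functions with $\chi_j\uparrow1$ and $\|\nabla\chi_j\|_\infty\to0$. Then $\nabla P_t(\chi_jf)\to\nabla P_tf$ by \eqref{bismut}, and the right-hand side of $(G_p)$ converges by dominated convergence. In particular, for bounded measurable $f$,
\begin{equation}\label{split}
|\nabla P_tf|^p\le K^pP_s|\nabla P_{t-s}f|^p,\qquad 0<s<t.
\end{equation}
Furthermore, $s\mapsto P_{t-s}f(X_s)$ is a bounded martingale on $[0,t)$ whose second moment is at most $P_tf^2$. Computing its quadratic variation gives
\begin{equation}\label{qv}
2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\le P_tf^2 .
\end{equation}

\subsection{Fisher information}
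We define
$$I_t(x)=\int_M\frac{|\nabla_xp_t(x,y)|^2}{p_t(x,y)}\,d\mu(y).$$

\begin{proposition}\label{prop:fisher}
\begin{enumerate}[\rm (a)]
\item If $(G_2)$ holds, then $I_t(x)\le nK^2/(2t)$ for all $t>0$.
\item Assume that $(G_p)$ holds with $2<p<\infty$, and put $B^2=2^{(p-2)/2}K^p$. Then for $|f|\le1$ and $t>0$,
\begin{equation}\label{reverse}
|\nabla P_tf|\le B\,t^{-1/2}(P_tf^2)^{1/p}.
\end{equation}
Moreover, for every $\alpha\in(\frac{p-2}{p-1},1)$ there is a constant $C=C(n,\kappa,p,K,\alpha)$ such that $I_t(x)\le Ct^{\alpha/2-1}$ for $t\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x$, $t$ and a unit vector $v\in T_xM$. Write $\nu=p_t(x,\cdot)\mu$ and $\zeta(y)=\langle\nabla_x\log p_t(x,y),v\rangle$. For bounded $f$ of compact support, we have
\begin{equation}\label{score}
\langle\nabla P_tf(x),v\rangle=\int f\zeta\,d\nu .
\end{equation}
Since $I_t(x)$ is the sum of $\int\zeta^2d\nu$ over an orthonormal basis of $T_xM$, it suffices to estimate this integral.

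For (a), we combine \eqref{split} and \eqref{qv} to get $2t|\nabla P_tf|^2\le K^2P_tf^2$. Taking $f=\zeta1_D$ in \eqref{score} and letting the compact set $D$ exhaust $M$, we obtain $\int\zeta^2d\nu\le K^2/(2t)$.

For (b), let $a(t)=\sup_{|f|\le1}\|\nabla P_tf\|_\infty$. This function is non-increasing, and by \eqref{bismut} the function $b(t)=\sqrt t\,a(t)$ is bounded on every interval $(0,T]$. For $|f|\le1$ and $s\le t/2$, inequality \eqref{split} gives
$$|\nabla P_tf|^p\le K^pa(t/2)^{p-2}P_s|\nabla P_{t-s}f|^2 .$$
Integrating over $s\in(0,t/2)$ and using \eqref{qv}, we find
\begin{equation}\label{boot}
\big(\sqrt t\,|\nabla P_tf|\big)^p\le K^p\big(\sqrt2\,b(t/2)\big)^{p-2}P_tf^2=B^2\,b(t/2)^{p-2}P_tf^2 .
\end{equation}
Hence $b_T=\sup_{(0,T]}b$ satisfies $b_T^p\le B^2b_T^{p-2}$, so that $b\le B$. Inserting this into \eqref{boot} proves \eqref{reverse}.

Let $q=p/(p-1)\in(1,2)$, so that $2-q=\frac{p-2}{p-1}$. For $A=\{\pm\zeta>z\}\cap D$, formulas \eqref{score} and \eqref{reverse} give $z\,\nu(A)\le Bt^{-1/2}\nu(A)^{1/p}$. Therefore
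$$\nu(|\zeta|>z)\le2B^q(z\sqrt t)^{-q}.$$
For $t\ge1$, duality in \eqref{bismut} also gives $\|\zeta\|_{L^m(\nu)}\le C(m,\kappa)$ for every $m<\infty$. We use the first bound for $z\le t^\delta$ and the second one, with $m>2$, for $z>t^\delta$. This yields
$$\int\zeta^2d\nu=\int_0^\infty2z\,\nu(|\zeta|>z)\,dz\le Ct^{-q/2+\delta(2-q)}+Ct^{-\delta(m-2)}.$$
As $\alpha>2-q$, we can choose $\delta>0$ so that the first exponent equals $\alpha/2-1$. We then choose $m$ with $\delta(m-2)\ge1$.
\end{proof}

\subsection{Entropy}
As we do not exclude collapsing, we use a modification of the entropy with non-negative integrand. For $u>0$, put $\Phi(u)=u\log(1+1/u)$. Then $0\le\Phi\le1$ and $\Phi''(u)=-1/(u(1+u)^2)$. We define
$$\calH_t(x)=\int_M\Phi(p_t(x,y))\,d\mu(y).$$

\begin{proposition}\label{prop:entropy}
For $t\ge1$ and $x\in M$, we have
$$\calH_t(x)\le C(n,\kappa)+\int_1^t\sup_{M}I_s\,ds .$$
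\end{proposition}

\begin{proof}
We first treat $t=1$. Since $\Phi$ lies below its tangent at any $w>0$, we have $\Phi(u)\le u\log(1+1/w)+w$. Take $w=\e^{-Ad(x,y)}$ with $A=1+\sqrt{(n-1)\kappa}$. Then
$$\calH_1(x)\le\log2+A\,\E_x[d(x,X_1)]+\int_M\e^{-Ad(x,y)}d\mu(y)\le C(n,\kappa),$$
by \eqref{radial} and Bishop's volume comparison.

For $t>1$ and fixed $y$, the process $p_{t-s}(X_s,y)$, $0\le s\le t-1$, is a positive local martingale. We apply It\^o's formula to its composition with $\Phi$, stopped at the exit time of a compact set. We then let this set exhaust $M$. As $\Phi$ is bounded and concave, bounded and monotone convergence give
$$\Phi(p_t(x,y))=\E_x\big[\Phi(p_1(X_{t-1},y))\big]+\E_x\int_0^{t-1}\frac{|\nabla p_{t-s}|^2}{p_{t-s}(1+p_{t-s})^2}(X_s,y)\,ds,$$
where the gradient acts on the first variable. All terms are non-negative, so we may integrate in $y$ to obtain
$$\calH_t(x)\le\E_x[\calH_1(X_{t-1})]+\E_x\int_0^{t-1}I_{t-s}(X_s)\,ds .\qedhere$$
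\end{proof}

\section{Gradient estimates and volume growth}\label{sec:volume}

\subsection{Polynomial and subexponential growth}
We can now formulate the main result.

\begin{theorem}[Volume growth under a uniform gradient estimate]\label{th:main}
Let $M$ be a complete Riemannian manifold of dimension $n$ with $\Ric\ge-\kappa$.
\begin{enumerate}[\rm (a)]
\item If $(G_2)$ holds, then there is a constant $C=C(n,\kappa)$ such that for all $x,y\in M$ and $t,r\ge1$,
\begin{align}
p_{2t}(x,y)&\ge C^{-1}t^{-nK^2/2}\exp\Big(-\frac{K^2d(x,y)^2}{4t}\Big),\label{lower}\\
V(x,r)&\le C\,\e^{K^2/4}\,r^{nK^2}.\label{poly}
\end{align}
\item If $(G_p)$ holds with $2<p<\infty$ and if $\frac{p-2}{p-1}<\alpha<1$, then there is a constant $C=C(n,\kappa,p,K,\alpha)$ such that
$$V(x,r)\le\exp(Cr^\alpha),\qquad x\in M,\ r\ge1 .$$
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in \eqref{poly} cannot be replaced by $n$. The three-dimensional Heisenberg group with its standard left-invariant Riemannian metric has volume growth of degree $4$. It satisfies $(G_2)$ by \eqref{DM} below, since the central vector field commutes with the horizontal ones.
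\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}
For part (a), we need a logarithmic Harnack inequality. Its derivation from an $L^2$ gradient estimate is due to M.~R\"ockner and F.-Y.~Wang \cite{RW}, and we recall the argument.

\begin{lemma}\label{lem:harnack}
Assume $(G_2)$. For every bounded measurable $f$ with $\inf f>0$,
$$P_t\log f(x)\le\log P_tf(y)+\frac{K^2d(x,y)^2}{4t}.$$
\end{lemma}

\begin{proof}
By approximation, we may assume that $f$ is the sum of a positive constant and a non-negative function in $C_0^\infty(M)$. Then $g_s=\log P_{t-s}f$ is bounded with bounded gradient, and $(\partial_s+\Delta)g_s=-|\nabla g_s|^2$. By It\^o's formula, $\partial_s(P_sg_s)=-P_s|\nabla g_s|^2$.

Let $\gamma\colon[0,t]\to M$ be a minimizing geodesic from $y$ to $x$, and write $G_s^2=P_s|\nabla g_s|^2(\gamma_s)$. Then $(G_2)$ gives
$$\frac d{ds}(P_sg_s)(\gamma_s)\le-G_s^2+KG_s\frac{d(x,y)}t\le\frac{K^2d(x,y)^2}{4t^2}.$$
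The result follows by integration over $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For (a), Propositions~\ref{prop:fisher} and \ref{prop:entropy} give
$$\calH_t(x)\le C(n,\kappa)+\frac{nK^2}2\log t,\qquad t\ge1 .$$
Apply Lemma~\ref{lem:harnack} to $f=\delta+p_t(x,\cdot)\wedge1$ with $\delta>0$. Since $u\wedge1\ge(1+1/u)^{-1}$, we have $P_t\log f(x)\ge-\calH_t(x)$. We also have $P_tf(y)\le\delta+p_{2t}(x,y)$. Letting $\delta\downarrow0$, we obtain
$$\log p_{2t}(x,y)\ge-\calH_t(x)-\frac{K^2d(x,y)^2}{4t},$$
which proves \eqref{lower}. Integrating \eqref{lower} with $t=r^2$ over $y\in B(x,r)$ gives \eqref{poly}.

For (b), put $t=4B^2r^2\geq1$. The same two propositions give $\calH_t(x)\le h$ with $h=Cr^\alpha$. Consider the set
$$A=\{y\colon\log(1+1/p_t(x,y))\le4h\}.$$
By Markov's inequality, $P_t1_A(x)\ge3/4$. On $A$ we have $p_t(x,\cdot)\ge\e^{-4h}$, and hence $\mu(A)\le\e^{4h}$. By \eqref{reverse}, the function $P_t1_A$ is Lipschitz with constant $1/(2r)$. It is therefore at least $1/4$ on $B(x,r)$. The symmetry of the heat kernel now gives
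$$\tfrac14V(x,r)\le\int_MP_t1_A\,d\mu=\mu(A)\le\e^{4h}.\qedhere$$
\end{proof}

\section{On the geometry of manifolds with a uniform gradient estimate}\label{sec:examples}

\subsection{A surface without volume doubling}
We say that a manifold has \emph{bounded geometry} if its injectivity radius is positive, and its curvature tensor and each of its covariant derivatives are bounded.

\begin{theorem}\label{th:surface}
For every $\ve>0$, there is a complete metric of bounded geometry on $\R^2$ such that
$$|\nabla P_tf|\le\e^{\ve}P_t|\nabla f|,\qquad f\in C_0^\infty(\R^2),\ t>0,$$
and such that $\sup_{r>0}V(0,2r)/V(0,r)=\infty$.
\end{theorem}

The parabolic Harnack inequality implies volume doubling \cite{SC}. Consequently, it does not follow from $(G_1)$ and bounded geometry.

\subsection{Proof of Theorem~\ref{th:surface}}
We may assume that $\ve\le1/40$. Consider a metric $dr^2+w(r)^2d\theta^2$ in polar coordinates, with $w(r)=r$ near $0$. Its Gauss curvature is $k=-w''/w$. The next lemma shows that negative curvature does little harm if it only occurs where the surface opens slowly.

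\begin{lemma}\label{lem:rot}
Assume that $k$ is bounded and that
\begin{enumerate}[\rm (i)]
\item $0\le w'\le1$;
\item $\log w$ is concave;
\item $w''\le0$ wherever $w'>\ve$.
\end{enumerate}
Then $(G_1)$ holds with $K=\e^\ve$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider a starting point $(r,\theta)$ different from the origin. The diffusion $(R_s,\Theta_s)$ then avoids the origin, and $d\Theta_s=\sqrt2\,w(R_s)^{-1}d\beta_s$ with a Brownian motion $\beta$ independent of $R$. Write
$$\Sigma=\int_0^tw(R_s)^{-2}ds,\qquad\omega_t=\int_0^tw'(R_s)\,d\Theta_s,\qquad D=\partial_r+\frac iw\partial_\theta .$$
For real $f$ we have $|Df|=|\nabla f|$. A direct computation gives the Weitzenb\"ock identity
$$D\Delta=\Big(\partial_r^2+\frac{w'}w\partial_r+\frac1{w^2}(\partial_\theta+iw')^2-k\Big)D .$$
It follows that $\e^{-\int_0^sk(R_u)du}\e^{i\omega_s}DP_{t-s}f(R_s,\Theta_s)$ is a local martingale. It is bounded, since $k$ is bounded and $\|\nabla P_sf\|_\infty\le\e^{s\|k\|_\infty}\|\nabla f\|_\infty$. Hence
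$$DP_tf(r,\theta)=\E[W\,Df(R_t,\Theta_t)],\qquad W=\E\Big[\e^{-\int_0^tk(R_s)ds}\e^{i\omega_t}\,\Big|\,R,\ \Theta_t\bmod2\pi\Big].$$
It remains to show that $|W|\le\e^\ve$.

By (ii) we have $w^2k\ge-(w')^2$. Together with (iii), this gives $w^2k\ge-\ve^2$ everywhere. Therefore $|W|\le\e^{\ve^2\Sigma}$, which proves the claim on the event $\Sigma\le1/\ve$.

Assume next that $\Sigma>1/\ve$. Conditionally on $R$, the pair $(\Theta_t-\theta,\omega_t)$ is centered Gaussian, and
$$\E\big[\e^{i\omega_t+im(\Theta_t-\theta)}\,\big|\,R\big]=\exp\Big(-\int_0^t\frac{(m+w')^2}{w^2}(R_s)\,ds\Big),\qquad m\in\mathbb Z.$$
Fourier inversion on the circle then gives
\begin{equation}\label{W}
W=\frac{\sum_m\e^{-\Lambda_m}\e^{-im(\Theta_t-\theta)}}{\sum_m\e^{-m^2\Sigma}\e^{-im(\Theta_t-\theta)}},\qquad\Lambda_m=\int_0^t\frac{c_m}{w^2}(R_s)\,ds,
\end{equation}
where $c_m=w^2k+(m+w')^2$. At points with $w'>\ve$ we have $c_m\ge(m+w')^2$. At the remaining points, $c_m\ge m^2-2\ve|m|$. In both cases, using (i),
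$$c_0\ge0,\qquad c_{-1}\ge0,\qquad c_0+c_{-1}\ge\tfrac12,\qquad c_m\ge\tfrac14m^2\ \text{ for }m\ne0,-1 .$$

Put $\eta=\e^{-\Sigma/4}\le1/4$. The terms $m=0$ and $m=-1$ in the numerator of \eqref{W} both have modulus at most $1$, and one of them has modulus at most $\eta$. The numerator is therefore bounded by $1+\eta+2\eta/(1-\eta)\le1+4\eta$. The denominator is at least $1-2\eta^4/(1-\eta^4)\ge1-\eta$. We conclude that
$$|W|\le1+7\eta\le1+7\e^{-1/(4\ve)}\le1+\ve.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surface}]
Let $w_0$ be a smooth concave function on $[0,\infty)$ with $w_0(r)=r$ near $0$, $w_0'>0$ and $w_0'\to0$ at infinity. The function $\lambda_0=w_0'/w_0$ decreases to $0$. Choose $r_1$ with $w_0'(r_1)\le\ve/2$ and $\lambda_0(r_1)\le\log2$, and put $w=w_0$ on $[0,r_1]$. We continue $w$ by prescribing a positive non-increasing function $\lambda=w'/w$. Fix a smooth non-increasing function $\chi\colon[0,1]\to[0,1]$ which equals $1$ near $0$ and vanishes near $1$.

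Suppose that $w$ has been defined up to $r_j$, with $w'(r_j)\le\ve/2$. Let $\lambda_j>0$ be a constant which is smaller than $\lambda_{j-1}$ on $[r_j,r_j+1]$, and which satisfies
$$\log\frac{\ve}{4\lambda_jw(r_j)}\ge j,\qquad\frac1{\lambda_j}\ge r_j+1 .$$
On $[r_j,r_j+1]$, we put $\lambda=\chi(r-r_j)\lambda_{j-1}+(1-\chi(r-r_j))\lambda_j$. On this interval $w\le2w(r_j)$, and hence $w'\le\ve$. We then keep $\lambda=\lambda_j$ up to the point $r_{j+1}$ where $w'=\lambda_jw$ reaches $\ve/2$. The length $\ell_j=r_{j+1}-r_j-1$ satisfies $\lambda_j\ell_j\ge j$, and therefore $\ell_j\ge r_j+1$.

Conditions (i)--(iii) hold by construction. On $[r_1,\infty)$, all derivatives of $\lambda$ are bounded, we have $k=-\lambda'-\lambda^2$, and $w\ge w(r_1)$. The curvature and its covariant derivatives are thus bounded, and the unit balls have volume bounded below. By \cite{CGT}, the injectivity radius is positive. Lemma~\ref{lem:rot} gives the gradient estimate.

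Finally, let $R=r_{j+1}$. Then $\lambda=\lambda_j$ on $[R/2,R]$, and since $w$ is increasing,
$$\frac{V(0,R)}{V(0,R/2)}\ge\frac{(R/4)\,w(3R/4)}{(R/2)\,w(R/2)}=\frac12\e^{\lambda_jR/4}\ge\frac12\e^{j/4}.\qedhere$$
\end{proof}

\subsection{A manifold with a spectral gap}
Consider the Heisenberg group $\mathbb H=\R^3$ with the left-invariant vector fields
$$E_1=\partial_x-\tfrac y2\partial_z,\qquad E_2=\partial_y+\tfrac x2\partial_z,\qquad Z=[E_1,E_2]=\partial_z .$$
Write $\nabla_Hg=(E_1g,E_2g)$, and let $S_t$ and $T_t$ be the semigroups generated by $E_1^2+E_2^2$ and $Z^2$, respectively. Since $Z$ is central, $T_t$ commutes with $S_t$ and with $\nabla_H$. By the theorem of Driver and Melcher \cite{DM}, there is a constant $K_0$ such that
\begin{equation}\label{DM}
|\nabla_HS_tg|^2\le K_0\,S_t|\nabla_Hg|^2,\qquad t>0,
\end{equation}
for all smooth $g$ whose derivatives of every order have at most polynomial growth.

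Let $N$ be the quotient of $\mathbb H$ obtained by taking $z$ modulo $2\pi$. We identify functions on $N$ with periodic functions on $\mathbb H$.

\begin{theorem}\label{th:gap}
Give $M=\R\times N$ the Riemannian metric for which $\partial_r$, $E_1$, $E_2$, $\e^{-r}Z$ is an orthonormal frame. Then $M$ is complete and satisfies $(G_2)$ for some $K$. It has exponential volume growth, and the spectrum of $-\Delta$ is contained in $[1/4,\infty)$.
\end{theorem}

In particular, the lower Ricci bound cannot be removed from Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:gap}}
The point of the construction is that after unit time, vertical derivatives are controlled by horizontal ones. The constant in this estimate does not depend on the length of the vertical circles.

\begin{lemma}\label{lem:vertical}
For $g\in C_0^\infty(N)$ and $t\ge1$, we have $|ZS_tg|^2\le K_0^2\,S_t|\nabla_Hg|^2$.
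\end{lemma}

\begin{proof}
Let $\rho$ be the convolution kernel of $S_1$ on $\mathbb H$. It is a positive Schwartz function with $\rho(\xi)=\rho(\xi^{-1})$. The proof of Proposition~\ref{prop:fisher}\,(a), applied to \eqref{DM} with smooth compactly supported test functions and summed over the two horizontal directions, gives $\int|\nabla_H\rho|^2/\rho\le K_0$.

Let $u=S_{t-1}g$. Since $Z$ is central and equals $[E_1,E_2]$, integration by parts gives
$$ZS_1u(\xi)=\int_{\mathbb H}\big((E_1u)(\xi\eta)\,E_2\rho(\eta)-(E_2u)(\xi\eta)\,E_1\rho(\eta)\big)\,d\eta .$$
By the Cauchy--Schwarz inequality, $|ZS_1u|^2\le K_0S_1|\nabla_Hu|^2$. We conclude by applying \eqref{DM} to $u=S_{t-1}g$.
\end{proof}

\begin{lemma}\label{lem:circle}
If $g$ is a smooth function of mean zero on $\R/2\pi\mathbb Z$, then for all $\sigma>0$,
$$(\sigma\vee1)\,|T_\sigma g|^2\le C\,T_\sigma g^2,\qquad\sigma^2|ZT_\sigma g|^2\le C(\sigma\wedge1)\,T_\sigma g^2 .$$
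\end{lemma}

\begin{proof}
For $\sigma\le1$, these are Jensen's inequality and the estimate $2\sigma|ZT_\sigma g|^2\le T_\sigma g^2$. The latter follows from the Cauchy--Schwarz inequality for the Gaussian kernel. For $\sigma\ge1$, the kernel of $T_\sigma$ is bounded below by a positive constant. Its derivative and its difference from $1/2\pi$ are both bounded by $C\e^{-\sigma}$. Hence $|T_\sigma g|+|ZT_\sigma g|\le C\e^{-\sigma}(T_\sigma g^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
The map $(r,x,y)\colon M\to\R^3$ is proper and $1$-Lipschitz, so $M$ is complete. We have $d\mu=\e^r\,dr\,dx\,dy\,dz$ and
$$\Delta=\partial_r^2+\partial_r+E_1^2+E_2^2+\e^{-2r}Z^2 .$$
Let $U\subseteq N$ be a compact set with non-empty interior. For some constant $c$, the ball of radius $R$ around a fixed point contains $[0,R-c]\times U$. The volume growth is therefore exponential. Since $\Delta r=1$ and $|\nabla r|=1$, every $f\in C_0^\infty(M)$ satisfies
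$$\|f\|_2^2=-2\int f\,\partial_rf\,d\mu\le2\|f\|_2\|\nabla f\|_2 .$$
This is the bound on the spectrum.

We turn to the gradient estimate. Let $\beta$ be a standard Brownian motion, and put
$$b_s=s+\sqrt2\beta_s,\qquad A_t=\int_0^t\e^{-2b_s}ds,\qquad\Sigma=\e^{-2r}A_t .$$
The first coordinate of the diffusion is $r+b_s$. Given its path, the second coordinate has generator $E_1^2+E_2^2+\e^{-2(r+b_s)}Z^2$ at time $s$. The diffusion does not explode, and for $f\in C_0^\infty(M)$ we have
$$P_tf(r,\cdot)=\E[T_\Sigma S_tF],\qquad F=f(r+b_t,\cdot).$$
Introduce the random functions
$$g=ZS_tF,\qquad\mathcal G=T_\Sigma S_t\big(|\nabla f|^2(r+b_t,\cdot)\big).$$
Then $g$ has mean zero on each vertical circle, and $\E[\mathcal G]=P_t|\nabla f|^2(r,\cdot)$. Differentiating under the expectation gives
\begin{align*}
\nabla_HP_tf&=\E[T_\Sigma\nabla_HS_tF],\\
\e^{-r}ZP_tf&=\E[\e^{-r}T_\Sigma g],\\
\partial_rP_tf&=\E\big[T_\Sigma S_t\big(\partial_rf(r+b_t,\cdot)\big)\big]-2\,\E[\Sigma\,ZT_\Sigma g].
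\end{align*}
The first line is bounded by $(K_0\E[\mathcal G])^{1/2}$ in view of \eqref{DM}. The first term of the last line is bounded by $\E[\mathcal G]^{1/2}$. By the Cauchy--Schwarz inequality, it is now sufficient to prove that
\begin{equation}\label{weight}
\e^{-r}|T_\Sigma g|+\Sigma\,|ZT_\Sigma g|\le\Psi_t\,\mathcal G^{1/2}
\end{equation}
for random variables $\Psi_t$ that do not depend on $f$ or on the starting point, and that satisfy $\sup_t\E[\Psi_t^2]<\infty$.

Let first $t\le1$. Since $g=S_tZF$ and $|Zf|\le\e^r|\nabla f|$, we have $T_\Sigma g^2\le\e^{2r+2b_t}\mathcal G$. Lemma~\ref{lem:circle} then gives \eqref{weight} with $\Psi_t=C\e^{b_t}(1+A_t^{1/2})$. These variables are bounded in $L^2$ for $t\le1$.

Let next $t\ge1$. By Lemma~\ref{lem:vertical}, we have $T_\Sigma g^2\le K_0^2\,\mathcal G$. Since $\e^{-r}\Sigma^{-1/2}=A_t^{-1/2}$, Lemma~\ref{lem:circle} gives \eqref{weight} with $\Psi_t=C(1+A_t^{-1/2})$. By Jensen's inequality,
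$$\E[A_t^{-1}]\le\E[A_1^{-1}]\le\int_0^1\E[\e^{2b_s}]\,ds<\infty .$$
This completes the proof.
\end{proof}

\subsection{What remains open}
We do not know the optimal dependence on $K$ of the exponent in \eqref{poly}. For $2<p<\infty$, we do not know whether superpolynomial growth can actually occur under a lower Ricci bound. Our arguments give no restriction on the growth in the limiting case $\|\nabla P_tf\|_\infty\le K\|\nabla f\|_\infty$.

\end{document}
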